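\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ini}{{\rm in}_\prec}

\begin{document}

\title[Second generalized Hamming weight]{A short proof of the formula for the second generalized Hamming weight of an affine cartesian code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Sarabia, Mart\'\i nez-Bernal, Villarreal and Vivares determined the second generalized Hamming weight of an affine cartesian code by means of a lower bound for the size of a union of two integer boxes. We give a short proof of their inequality. In one step the union is replaced by a single box with a corner removed, and one exchange rule then finds the best such box. We deduce both of their formulas for the second weight, without using the Clements--Lindstr\"om theorem or the formula for the minimum distance. We also derive, by interpolation, their algebraic description of the generalized Hamming weights of a Reed-Muller-type code and their footprint bound.
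\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a field, let $S_d$ be the space of forms of degree $d$ in $S=K[t_1,\ldots,t_s]$, and let $\X\subset\mathbb{P}^{s-1}$ be a finite set with vanishing ideal $I=I(\X)$. Evaluating $S_d$ at fixed representatives of the points of $\X$ produces the {\it Reed-Muller-type code} $C_\X(d)\subset K^\X$. The {\it support} of a subcode is the set of points at which at least one of its words is non-zero. The least size of the support of an $r$-dimensional subcode is the $r$-th {\it generalized Hamming weight} \cite{wei}, written $\delta_\X(d,r)$.

The case of most interest to us is that of an {\it affine cartesian code} \cite{LRV}, where $n=s-1\geq 1$ and
\begin{equation}\label{cartesian}
\X=[A_1\times\cdots\times A_n\times\{1\}],\qquad A_i\subset K,\quad d_i=|A_i|,\quad 2\leq d_1\leq\cdots\leq d_n.
\end{equation}
Our purpose is to give a simple proof of the following theorem of Gonz\'alez-Sarabia, Mart\'\i nez-Bernal, Villarreal and Vivares \cite[Theorem~9.3]{GMVV}. Empty products are equal to $1$ throughout.

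\smallskip

\noindent{\bf Theorem~\ref{main}.} {\it Let $\X$ be as in Eq.~\eqref{cartesian}. If $d=\sum_{i=1}^k(d_i-1)+\ell$ with $0\leq k\leq n-1$ and $1\leq\ell\leq d_{k+1}-1$, then
$$
\delta_\X(d,2)=\begin{cases}
(d_{k+1}-\ell+1)d_{k+2}\cdots d_n-d_{k+3}\cdots d_n&\text{if }k\leq n-2,\\
d_n-\ell+1&\text{if }k=n-1.
\end{cases}
$$
If $d\geq\sum_{i=1}^n(d_i-1)$, then $\delta_\X(d,2)=2$.}

\smallskip

The passage from polynomials to their leading monomials is standard \cite{carvalho,geil-hoholdt,HP}. The difficulty lies in bounding
$$
\pi(a,b):=\prod_{i=1}^ma_i+\prod_{i=1}^mb_i-\prod_{i=1}^m\min(a_i,b_i),
$$
which counts the points in a union of two boxes. The required inequality is \cite[Theorem~8.5]{GMVV}. It is the case of equal sums and $k<m$ of the next statement.

\smallskip

\noindent{\bf Theorem~\ref{inequality}.} {\it Let $1\leq e_1\leq\cdots\leq e_m$ and $N$ be integers. Let $a\neq b$ be integer vectors with $1\leq a_i,b_i\leq e_i$ for all $i$, each having sum at least $N$. Then, with $1/e_{m+1}:=0$,
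$$
\pi(a,b)\geq\Big(N-\sum_{i=k+1}^me_i-(k-2)-\frac1{e_{k+1}}\Big)e_{k+1}\cdots e_m\quad\text{for }k=1,\ldots,m.
$$}

We know of two earlier proofs of Theorem~\ref{main}. In \cite{GMVV} the pair $(a,b)$ is modified by four kinds of operations, the terminal pairs are described in four claims, and the inequality is checked for them in four cases. Pairs with unequal sums need a further inequality from \cite{MPV}. Beelen and Datta \cite[Theorem~5.4]{BD}, extending the work of Heijnen and Pellikaan \cite{HP}, determine $\delta_\X(d,r)$ for every $r$. They rely on the Clements--Lindstr\"om theorem \cite{CL} and on an additional argument for sets of monomials of different degrees. Among the special cases, the projective torus was treated in \cite[Theorem~18]{torus}, and the lower bound for $d=1$ has recently been extended to all reduced complete intersections through a refined B\'ezout bound \cite{CSS}.

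Our argument is specific to $r=2$ and uses none of these results. It rests on two observations. First, $\pi(a,b)$ is at least $(1-1/xy)$ times the volume of a single box, where $x\leq y$ are two of its sides (Lemma~\ref{one-box}). Second, moving a unit from the side $x$ to a side at least as long multiplies the volume by at most $1-1/x^2$, which absorbs the factor $1-1/xy$. Sorting the sides and moving units is the usual way to minimize the volume of one box (see \cite[Lemma~2.2]{CFS} and \cite[Section~2.1]{BCPS}), and such moves are applied to pairs in \cite[Lemma~8.2]{GMVV}. Our contribution is the two observations, which let this one-box argument handle two boxes.

The paper is arranged as follows. Section~\ref{prelim} collects definitions and two facts on interpolation. In Section~\ref{gmd} we give a direct proof of the general results \cite[Theorems~4.5 and~4.9]{GMVV}, which express $\delta_\X(d,r)$ through degrees of ideals and bound it by the footprint. The later sections do not depend on it. Section~\ref{ineq-section} contains the proof of the inequality. In Section~\ref{second} we deduce Theorem~\ref{main} and the combinatorial formula of \cite[Theorem~9.5]{GMVV} (Theorem~\ref{combinatorial}).

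Background on monomial orders, Hilbert functions and associated primes can be found in \cite{CLO,Eisen}.

\section{Preliminaries}\label{prelim}

Nothing in this section is new. For an integer vector $u$ we write $|u|$ for the sum of its entries. Inequalities between vectors are meant entrywise, and $\epsilon_i$ is the $i$-th unit vector.

\paragraph{\bf Commutative algebra}
For a graded ideal $J\subset S$ put $H_J(\nu)=\dim_K(S/J)_\nu$. By Hilbert's theorem, $H_J(\nu)$ agrees for $\nu\gg0$ with a polynomial of degree $\dim(S/J)-1$, and ${\rm reg}(S/J)$ denotes the first $\nu\geq0$ from which they agree. If this polynomial is a positive constant, that constant is the {\it degree} $\deg(S/J)$. Given a monomial order $\prec$, the monomials outside the initial ideal $\ini(J)$ are called {\it standard}. They form a basis of $S/J$, so $J$ and $\ini(J)$ have the same Hilbert function.

\paragraph{\bf Three functions of a vanishing ideal}
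We recall the definitions of \cite{GMVV} for $I=I(\X)$. The family $\mathcal{F}_{d,r}$ consists of the sets $F$ of $r$ forms of degree $d$ that are linearly independent modulo $I$ and satisfy $(I\colon(F))\neq I$. The family $\mathcal{M}_{\prec,d,r}$ consists of the sets $M$ of $r$ standard monomials of degree $d$ that satisfy $(\ini(I)\colon(M))\neq\ini(I)$. The {\it generalized minimum distance}, {\it Vasconcelos} and {\it footprint} functions are
\begin{align*}
\delta_I(d,r)&=\min\{\deg(S/I)-\deg(S/(I,F))\mid F\in\mathcal{F}_{d,r}\},\\
\vartheta_I(d,r)&=\min\{\deg(S/(I\colon(F)))\mid F\in\mathcal{F}_{d,r}\},\\
{\rm fp}_I(d,r)&=\min\{\deg(S/I)-\deg(S/(\ini(I),M))\mid M\in\mathcal{M}_{\prec,d,r}\}.
\end{align*}
Here, and in Theorem~\ref{combinatorial}, a minimum over the empty set is taken to be $\deg(S/I)$.

\paragraph{\bf Interpolation}
We need one projective and one affine statement.

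\begin{lemma}\label{interpolation}
Let $\X\subset\mathbb{P}^{s-1}$ be finite and non-empty. For $\nu\geq|\X|$, evaluation identifies $(S/I(\X))_\nu$ with $K^\X$. In particular $\deg(S/I(\X))=|\X|$.
\end{lemma}

\begin{proof}
Given a point of $\X$, choose $\nu$ linear forms that do not vanish there, in such a way that every other point of $\X$ is a zero of one of them. Their product is non-zero at the given point only.
\end{proof}

In the setting of Eq.~\eqref{cartesian}, put $\X^*=A_1\times\cdots\times A_n$ and
$$
Q=\{\alpha\in\mathbb{Z}^n\mid 0\leq\alpha_i\leq d_i-1\text{ for all }i\}.
$$
A polynomial of $K[t_1,\ldots,t_n]$ is {\it reduced} if it is a linear combination of the monomials $t^\alpha$ with $\alpha\in Q$.

\begin{lemma}\label{reduced}
Each function $\X^*\to K$ is given by exactly one reduced polynomial. A monomial that is not reduced agrees on $\X^*$ with a reduced polynomial of smaller degree.
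\end{lemma}

\begin{proof}
Products of Lagrange polynomials in the separate variables give existence, and uniqueness follows from $|Q|=|\X^*|$. For the second assertion, replace $t_i^{d_i}$ by $t_i^{d_i}-\prod_{c\in A_i}(t_i-c)$ as long as possible.
\end{proof}

\section{Generalized minimum distance function of a vanishing ideal}\label{gmd}

In this section we read the degrees that define $\delta_I$, $\vartheta_I$ and ${\rm fp}_I$ from a graded piece of large degree.

\begin{theorem}[{\cite[Theorems~4.5 and~4.9]{GMVV}}]\label{general}
Let $\X\subset\mathbb{P}^{s-1}$ be a finite set with at least two points, let $I=I(\X)$, and let $\prec$ be any monomial order. For $d\geq1$ and $1\leq r\leq H_I(d)$,
$$
{\rm fp}_I(d,r)\leq\delta_\X(d,r)=\delta_I(d,r)=\vartheta_I(d,r).
$$
Moreover $\delta_\X(d,r)=r$ if $d\geq{\rm reg}(S/I)$.
\end{theorem}

\begin{proof}
The $r$-dimensional subcodes of $C_\X(d)$ are those spanned by the evaluations of a set $F\subset S_d$ of $r$ forms that are independent modulo $I$. If $V\subsetneq\X$ is the set of common zeros of $F$ in $\X$, the support of the subcode is $\X\setminus V$.

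A form $h$ satisfies $hF\subset I$ exactly when it vanishes on $\X\setminus V$. Thus $(I\colon(F))=I(\X\setminus V)$. By Lemma~\ref{interpolation}, $\deg(S/(I\colon(F)))=|\X|-|V|$, and $F\in\mathcal{F}_{d,r}$ if and only if $V\neq\emptyset$. By the same lemma, for $\nu\gg0$ the image of $(F)_\nu$ in $K^\X$ is $\sum_{f\in F}fK^\X$, which is the space of functions vanishing on $V$. Hence
\begin{equation}\label{zeros}
H_{(I,F)}(\nu)=|V|\quad\text{for }\nu\gg0.
\end{equation}
Now choose $F$ with $|V|$ as large as possible, so that $\delta_\X(d,r)=|\X|-|V|$. If $V=\emptyset$, then $\mathcal{F}_{d,r}=\emptyset$ and $\delta_I(d,r)=\vartheta_I(d,r)=|\X|\geq{\rm fp}_I(d,r)$. If $V\neq\emptyset$, the formulas above give $\delta_I(d,r)=\vartheta_I(d,r)=|\X|-|V|$, and it remains to bound the footprint.

After reduction modulo $I$ and Gaussian elimination, the leading monomials of $F$ form a set $M$ of $r$ standard monomials. The ideal $J=(\ini(I),M)$ lies between $\ini(I)$ and $\ini((I,F))$, so Eq.~\eqref{zeros} gives $|V|\leq H_J(\nu)\leq|\X|$ for $\nu\gg0$. Thus $\dim(S/J)=1$ and $\deg(S/J)\geq|V|$. A prime of dimension one containing $J$ is minimal over $\ini(I)$, so it has the form $(\ini(I)\colon h)$ with $h\notin\ini(I)$. Since $hM\subset\ini(I)$, we get $M\in\mathcal{M}_{\prec,d,r}$, and therefore ${\rm fp}_I(d,r)\leq|\X|-|V|$.

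The last assertion holds because $C_\X(d)=K^\X$ for $d\geq{\rm reg}(S/I)$.
\end{proof}

\section{An integer inequality}\label{ineq-section}

Fix integers $1\leq e_1\leq\cdots\leq e_m$, write $\mathbf{1}=(1,\ldots,1)$ and $e=(e_1,\ldots,e_m)$, and let $E=\{u\in\mathbb{Z}^m\mid\mathbf{1}\leq u\leq e\}$. For $u\in E$ the {\it box} $B(u)=\{z\in E\mid z\leq u\}$ has $v(u):=u_1\cdots u_m$ points, and
$$
\pi(a,b)=|B(a)\cup B(b)|.
$$
For $u\in E\setminus\{\mathbf{1}\}$ list the entries of $u$ greater than $1$ in non-decreasing order, let $x\leq y$ be the first two, and define
$$
\Phi(u):=\Big(1-\frac1{xy}\Big)v(u).
$$
If the list has only one term $x$, we set $\Phi(u):=v(u)$. In both cases
\begin{equation}\label{sandwich}
\Big(1-\frac1{x^2}\Big)v(u)\leq\Phi(u)\leq v(u).
\end{equation}

\begin{lemma}\label{one-box}
If $a,b\in E$ are distinct, there is $u\in E\setminus\{\mathbf{1}\}$ with $|u|>\min(|a|,|b|)$ and $\Phi(u)\leq\pi(a,b)$.
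\end{lemma}

\begin{proof}
If $a\leq b$ or $b\leq a$, let $u$ be the larger of the two. Otherwise pick $i,j$ with $a_i>b_i$ and $a_j<b_j$. Interchanging $(a,i)$ and $(b,j)$ if necessary, assume that $v(a-\epsilon_i)\leq v(b-\epsilon_j)$, and put $u=a+\epsilon_j\in E$.

The points of $B(b)$ whose $j$-th entry exceeds $a_j$ are not in $B(a)$. Since $a_j(b_j-a_j)-(b_j-1)=(a_j-1)(b_j-a_j-1)\geq0$, their number is
$$
\frac{b_j-a_j}{b_j-1}\,v(b-\epsilon_j)\geq\frac{v(a-\epsilon_i)}{a_j}=(a_i-1)\prod_{h\neq i,j}a_h.
$$
Adding $v(a)$ and using $u_i,u_j\geq2$, we obtain
\[
\pi(a,b)\geq(a_ia_j+a_i-1)\prod_{h\neq i,j}a_h=\Big(1-\frac1{u_iu_j}\Big)v(u)\geq\Phi(u).\qedhere
\]
\end{proof}

\begin{theorem}\label{inequality}
Let $N$ be an integer and let $a,b\in E$ be distinct, with $|a|,|b|\geq N$. Then, with $1/e_{m+1}:=0$,
$$
\pi(a,b)\geq\Big(N-\sum_{i=k+1}^me_i-(k-2)-\frac1{e_{k+1}}\Big)e_{k+1}\cdots e_m\quad\text{for }k=1,\ldots,m.
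$$
\end{theorem}

\begin{proof}
By Lemma~\ref{one-box} there is $u\in E\setminus\{\mathbf{1}\}$ with $|u|\geq N+1$ and $\Phi(u)\leq\pi(a,b)$. Take the lexicographically smallest such $u$. It is non-decreasing: if $i<j$ and $u_i>u_j$, then $u_j<u_i\leq e_i\leq e_j$, and we could swap these two entries.

Let $x=u_p$ be the first entry greater than $1$. Suppose that $u_h<e_h$ for some $h>p$. Then $w=u-\epsilon_p+\epsilon_h$ lies in $E\setminus\{\mathbf{1}\}$, has the same sum as $u$, and is lexicographically smaller. As $u_h\geq x$, Eq.~\eqref{sandwich} gives
$$
\Phi(w)\leq v(w)=\Big(1-\frac1x\Big)\Big(1+\frac1{u_h}\Big)v(u)\leq\Big(1-\frac1{x^2}\Big)v(u)\leq\Phi(u),
$$
contradicting the choice of $u$. Hence $u=(1,\ldots,1,x,e_{p+1},\ldots,e_m)$.

For $k=1,\ldots,m$ put
$$
\sigma_k=|u|-\sum_{i=k+1}^me_i-(k-1),\qquad\lambda_k=\Big(\sigma_k-\frac1{e_{k+1}}\Big)e_{k+1}\cdots e_m.
$$
The bound to be proved is at most $\lambda_k$, because $|u|\geq N+1$. Also $\sigma_p=x$, so $\lambda_p=\Phi(u)\leq\pi(a,b)$. It is therefore enough to see that $\lambda_p$ is the largest of the $\lambda_k$. For $k<m$ we have $\sigma_{k+1}=\sigma_k+e_{k+1}-1\geq\sigma_k$, whence
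$$
\lambda_{k+1}-\lambda_k=\Big((1-\sigma_k)(e_{k+1}-1)+1-\frac1{e_{k+2}}\Big)e_{k+2}\cdots e_m.
$$
For $k<p$ this is non-negative, since $\sigma_k\leq\sigma_{p-1}=x-e_p+1\leq1$. For $k\geq p$ it is non-positive, since $\sigma_k\geq x\geq2$ and $e_{k+1}\geq x\geq2$.
\end{proof}

\section{Second generalized Hamming weight}\label{second}

Let $\X$ be as in Eq.~\eqref{cartesian}. Setting $t_s=1$ and using Lemma~\ref{reduced}, we identify $C_\X(d)$ with the space of reduced polynomials of degree at most $d$, regarded as functions on $\X^*$. From now on $m=n$ and $e=(d_1,\ldots,d_n)$. For $\alpha,\beta\in Q$ put
$$
U(\alpha,\beta)=\{\gamma\in Q\mid\gamma\geq\alpha\text{ or }\gamma\geq\beta\}.
$$
The bijection $\gamma\mapsto e-\gamma$ from $Q$ to $E$ shows that $|U(\alpha,\beta)|=\pi(e-\alpha,e-\beta)$.

The next lemma is the known footprint argument for a grid (cf.\ \cite[Sections~2 and~4]{BD} and \cite{HP}). We include its proof.

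\begin{lemma}\label{footprint}
For $d\geq1$, $\delta_\X(d,2)$ is the minimum of $|U(\alpha,\beta)|$ over all distinct $\alpha,\beta\in Q$ with $|\alpha|,|\beta|\leq d$.
\end{lemma}

\begin{proof}
Fix a graded monomial order on $K[t_1,\ldots,t_n]$. A two-dimensional subcode, with support $Y$, has a basis $f,g$ with distinct leading monomials $t^\alpha,t^\beta$, where $\alpha,\beta\in Q$ and $|\alpha|,|\beta|\leq d$. For each $\gamma\in U(\alpha,\beta)$, a monomial multiple of $f$ or of $g$ has leading monomial $t^\gamma$ and vanishes on $\X^*\setminus Y$. By Lemma~\ref{reduced}, the corresponding reduced polynomial has the same leading monomial. We thus obtain $|U(\alpha,\beta)|$ linearly independent functions that vanish outside $Y$, so $|Y|\geq|U(\alpha,\beta)|$.

Conversely, write $A_i=\{c_{i,0},\ldots,c_{i,d_i-1}\}$. For $\alpha\in Q$, the polynomial $f_\alpha=\prod_i\prod_{j<\alpha_i}(t_i-c_{i,j})$ is reduced, has leading monomial $t^\alpha$, and is non-zero at $(c_{1,\gamma_1},\ldots,c_{n,\gamma_n})$ exactly when $\gamma\geq\alpha$. So for $\alpha,\beta$ as in the statement, $f_\alpha$ and $f_\beta$ span a two-dimensional subcode whose support has $|U(\alpha,\beta)|$ points.
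\end{proof}

We can now prove the explicit formula.

\begin{theorem}[{\cite[Theorem~9.3]{GMVV}}]\label{main}
Let $\X$ be as in Eq.~\eqref{cartesian}. If $d=\sum_{i=1}^k(d_i-1)+\ell$ with $0\leq k\leq n-1$ and $1\leq\ell\leq d_{k+1}-1$, then
$$
\delta_\X(d,2)=\begin{cases}
(d_{k+1}-\ell+1)d_{k+2}\cdots d_n-d_{k+3}\cdots d_n&\text{if }k\leq n-2,\\
d_n-\ell+1&\text{if }k=n-1.
\end{cases}
$$
If $d\geq\sum_{i=1}^n(d_i-1)$, then $\delta_\X(d,2)=2$.
\end{theorem}

\begin{proof}
Let $\alpha,\beta$ be as in Lemma~\ref{footprint}. Apply Theorem~\ref{inequality} to $e-\alpha$ and $e-\beta$, with $N=|e|-d$ and with $k+1$ in place of $k$. Since
$$
N-\sum_{i=k+2}^nd_i-(k-1)=d_{k+1}-\ell+1,
$$
we find that $|U(\alpha,\beta)|$ is at least the stated value. To attain this value take
\begin{equation}\label{extremal}
\alpha=(d_1-1,\ldots,d_k-1,\ell,0,\ldots,0),\qquad\beta=\alpha-\epsilon_{k+1}+\epsilon_{k+2},
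\end{equation}
where $\epsilon_{n+1}:=0$. There are $(d_{k+1}-\ell)d_{k+2}\cdots d_n$ elements $\gamma\geq\alpha$ in $Q$. The other elements of $U(\alpha,\beta)$ are the $\gamma\geq\beta$ with $\gamma_{k+1}=\ell-1$. Their number is $(d_{k+2}-1)d_{k+3}\cdots d_n$ if $k\leq n-2$, and $1$ if $k=n-1$. The total is the stated value.

Finally, if $d\geq\sum_{i=1}^n(d_i-1)$, then $C_\X(d)=K^\X$ by Lemma~\ref{reduced}, so $\delta_\X(d,2)=2$.
\end{proof}

We finish with the combinatorial formula. For $a\in\mathbb{N}^s$ write $a'=(a_1,\ldots,a_n)$. Let $\mathcal{P}_d$ be the set of pairs $(a,b)$ of distinct vectors of $\mathbb{N}^s$ with $|a|=|b|=d$ and $a',b'\in Q\setminus\{0\}$. For such a pair put
$$
P(a,b):=|U(a',b')|=\prod_{i=1}^n(d_i-a_i)+\prod_{i=1}^n(d_i-b_i)-\prod_{i=1}^n\min(d_i-a_i,d_i-b_i).
$$

\begin{theorem}[{\cite[Theorem~9.5]{GMVV}}]\label{combinatorial}
Let $\X$ be as in Eq.~\eqref{cartesian}, let $I=I(\X)$, and let $\prec$ be a monomial order in which $t_s$ is the smallest variable. For $1\leq d\leq\sum_{i=1}^n(d_i-1)$,
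$$
{\rm fp}_I(d,2)=\delta_\X(d,2)=\min\{P(a,b)\mid(a,b)\in\mathcal{P}_d\}.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{footprint}, $P(a,b)\geq\delta_\X(d,2)$ on $\mathcal{P}_d$. Unless $n=d=1$, both vectors in Eq.~\eqref{extremal} are non-zero, and equality holds for $a=(\alpha,d-|\alpha|)$ and $b=(\beta,d-|\beta|)$. If $n=d=1$, then $\mathcal{P}_d$ is empty and $\delta_\X(1,2)=d_1=\deg(S/I)$, in agreement with our convention.

It remains to identify the minimum with ${\rm fp}_I(d,2)$. Let $L=(t_1^{d_1},\ldots,t_n^{d_n})$. The forms $\prod_{c\in A_i}(t_i-ct_s)$ lie in $I$, so $L\subset\ini(I)$. By Lemma~\ref{reduced}, the monomials of a given degree outside $L$ are linearly independent modulo $I$. Hence $H_L\leq H_I$, and $L=\ini(I)$.

Let $M=\{t^a,t^b\}$ consist of two standard monomials of degree $d$. If $t_s^d\in M$, then $(L\colon(M))=L$. Otherwise $\prod_{i=1}^nt_i^{d_i-1}$ lies in $(L\colon(M))$ but not in $L$. So $M\in\mathcal{M}_{\prec,d,2}$ if and only if $(a,b)\in\mathcal{P}_d$. In that case, for $\nu\gg0$, setting $t_s=1$ matches the monomials of degree $\nu$ outside $(L,M)$ with the elements of $Q\setminus U(a',b')$, a set that contains $0$. Therefore $\deg(S/(L,M))=\deg(S/I)-P(a,b)$, as required.
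\end{proof}

\begin{remark}
The statement of \cite[Theorem~9.5]{GMVV} has $1\leq a_i,b_i$ in the definition of $\mathcal{P}_d$, which would make this set empty for all $d<n$. We have used the condition $0\leq a_i,b_i$, as the proof given there does. The monomial order in that proof has $t_1\succ\cdots\succ t_s$, so it is covered by Theorem~\ref{combinatorial}.
\end{remark}

\end{document}
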